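\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tpi}{\widetilde{\pi}}
\begin{document}

\title{Dirac reduction and the index of the constraint algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirac bracket is undefined on a submanifold given by first-class
constraints, but the Dirac brackets of the neighbouring level sets may converge.
We show that near a generic point the constraints can be chosen so that they
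converge along generic rays if and only if the number of gauge directions does
not exceed the index of a Lie algebra attached to the constraints. We also
decide when the limit is unique. For Poisson operators of constant rank the same
inequality tells when the singularity of the Dirac bracket can be removed
altogether, and we describe all the brackets obtained in this way.
\end{abstract}

\section{Introduction}

Dirac's formula \cite{Dirac} transfers a Poisson bracket to a submanifold
defined by second-class constraints. Marciniak and B\l aszak \cite{MB} observed
that it can survive when the constraints are of first class. In their examples
the singularity of the formula cancels, sometimes only after the constraints
have been replaced by equivalent ones, and different replacements can lead to
different brackets. They concluded that Dirac's classification should be
weakened, but gave no criterion for the existence or the uniqueness of the
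reduced bracket. In this paper we find such criteria, for any number of
constraints. The second-class condition is replaced by the inequality
\begin{equation}
\gamma\leq\ind\g, \label{main}
\end{equation}
where $\gamma$ is the number of gauge directions and $\g$ is the Lie algebra of
those constraints which generate no motion at the given point.

Other treatments of degenerate constraints address different questions. The
bracket of a Poisson-Dirac submanifold \cite{Courant,CF,BFM,PB} and the
pseudoinverse formula of \cite{Chandre} require $\gamma=0$. The Marsden-Ratiu
scheme \cite{MR} and its extension \cite{FZ} start from an auxiliary
distribution. Redefinitions of second-class constraints are discussed in
\cite{BS}, and Blohmann \cite{Blohmann} studies singular forms and bivectors
whose graphs extend as Dirac structures. The algebra $\g$ is known to govern the
lifting of Poisson structures to blow-ups \cite{Pol,MSZ}. To our knowledge, none
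of these works decides when Dirac brackets have a limit on a singular level set.

In Section 2 we define Dirac reduction along a ray, which is wider than the
reduction of \cite{MB}. In Section 3 we prove that (\ref{main}) is necessary and
sufficient for its existence, and in Section 4 we settle its uniqueness. Section
5 returns to reduction in the sense of \cite{MB}. There (\ref{main}) is again
necessary, and it is sufficient for a class of operators that includes all those
of constant rank. An example shows that the wider notion cannot be avoided in
general.

We first fix the notation. All objects are smooth and all statements are local.
Let $\pi$ be a Poisson operator on an $m$-dimensional manifold $\cM$, with the
bracket $\{F,G\}=\pi(dF,dG)=\langle dF,\pi\,dG\rangle$, and put
$\pi^{[j]}=\pi^{\wedge j}/j!$. Let $\cS$ be a submanifold of codimension $k$. A
\emph{system of constraints} is a map $\varphi=(\varphi_1,\ldots,\varphi_k)$
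with independent differentials such that $\cS=\varphi^{-1}(0)$. A point is of
\emph{second class} if the matrix $C_{ij}=\{\varphi_i,\varphi_j\}$ is invertible
there. This never happens for odd $k$, so we assume $k=2r>0$. At second-class
points the Dirac operator $\pi_D$ is defined by
\[
\{F,G\}_D=\{F,G\}-\sum_{i,j}\{F,\varphi_i\}(C^{-1})_{ij}\{\varphi_j,G\}.
\]
It is Poisson and the $\varphi_i$ are its Casimir functions. If $Z_i$ are the
combinations of the fields $\pi\,d\varphi_j$ that satisfy
$Z_i(\varphi_j)=\delta_{ij}$, then
\begin{equation}
\pi=\pi_D+\frac12\sum_{i,j}C_{ij}Z_i\wedge Z_j. \label{split}
\end{equation}
Thus $\pi-\pi_D$ has rank $k$ and $\rank\pi=k+\rank\pi_D$. Taking powers of
(\ref{split}) gives the known Pfaffian formulas (cf. \cite{GM,NT})
\begin{equation}
\Pf C=\pi^{[r]}(d\varphi_1,\ldots,d\varphi_k),\qquad
\{F,G\}_D=\frac{\pi^{[r+1]}(d\varphi_1,\ldots,d\varphi_k,dF,dG)}{\Pf C}.
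\label{pf}
\end{equation}

\section{Dirac reduction along rays}

Fix a point $o\in\cS$ and complete $\varphi$ to coordinates $(x,\varphi)$ with
$x(o)=0$. We label the points of $\cS$ by $x$. Let $\cN_x$ be the annihilator of
$T_x\cS$, let $2s$ be the rank of the form $\pi$ on $\cN_x$, and put
\[
\Gamma_x=T_x\cS\cap\pi\cN_x,\qquad\g_x=\cN_x\cap\ker\pi,\qquad
\gamma=\dim\Gamma_x,\qquad d=\dim\g_x.
\]
The vectors in $\Gamma_x$ are the \emph{gauge directions}. The operator $\pi$
maps the null space of its form on $\cN_x$ onto $\Gamma_x$, with kernel $\g_x$.
Hence
\begin{equation}
k=2s+\gamma+d. \label{count}
\end{equation}

Suppose that $d$ is constant near $o$. Then every element of $\g_x$ is the
differential of a function $f$ such that both $f$ and $\pi\,df$ vanish on $\cS$.
The bracket of two such functions is again of this kind, so $\g_x$ is a
subalgebra of the isotropy Lie algebra $\ker\pi_x$, whose bracket is
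$[df,dh]=d\{f,h\}$. A vector $u\in\mathbb{R}^k$, identified with
$\sum u_i\,\partial/\partial\varphi_i$, defines on $\g_x$ the skew form
$B_u(\beta,\beta')=\langle[\beta,\beta'],u\rangle$. Every linear functional on
$\g_x$ comes from some $u$, so the \emph{index} of $\g_x$ is
\[
\ind\g_x=d-\max_u\rank B_u.
\]
We call $u$ \emph{regular} if the maximum is attained at $u$. The remaining
vectors form a proper algebraic subset of $\mathbb{R}^k$.

\begin{definition}
The singularity of $\pi_D$ is removable at $o$ if the second-class points are
dense in a neighbourhood of $o$ and $\pi_D$ extends smoothly to this
neighbourhood.
\end{definition}

This is the situation considered in \cite{MB}, where the extension is then
restricted to $\cS$. We shall also use a weaker requirement.

\begin{definition}
Let $u\neq0$ be regular at $o$. Suppose that the points $(x,tu)$ are of second
class for small $x$ and small $t\neq0$, and that the functions
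$\{x^a,x^b\}_D(x,tu)$ extend smoothly to $t=0$. The operator $\pi_R$ on $\cS$
given by their values at $t=0$ is called the Dirac reduction of $\pi$ along the
ray $u$.
\end{definition}

By continuity $\pi_R$ is Poisson, and it does not depend on the choice of the
coordinates $x$. If the singularity is removable, then every reduction along a
ray is the restriction of the extended $\pi_D$ to $\cS$.

\begin{remark}
\label{graphs}Let $\psi(x,t)$ be smooth with $\psi(0,0)=u$ and $u_1\neq0$. Then
the submanifolds $\varphi=t\psi(x,t)$ are the level sets $\nu=tu$ of another
system of constraints $\nu$. It is obtained by solving the equation
$\varphi=\nu+(\nu_1/u_1)\left(\psi(x,\nu_1/u_1)-u\right)$ for $\nu$ near $o$.
\end{remark}

Our main tool is the substitution $\varphi=tu$, familiar from the deformation to
the normal cone (see e.g. \cite{BBLM}). For fixed $t\neq0$ we regard $(x,u)$ as
coordinates and denote the operator $\pi$ in these coordinates by
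$\tpi(x,u,t)$. Its entries are $\{x^a,x^b\}$, $t^{-1}\{x^a,\varphi_i\}$ and
$t^{-2}\{\varphi_i,\varphi_j\}$, evaluated at $(x,tu)$. They have formal Laurent
expansions in $t$ whose coefficients are polynomial in $u$. Let
$w_j(x)\in\mathbb{Z}\cup\{\infty\}$ be the least order in $t$ of
$\tpi^{[j]}(x,u,t)$ as $u$ varies.

\begin{definition}
The point $o$ is generic if $s$, $d$, $\ind\g_x$, $w_r$ and $w_{r+1}$ are
constant near $o$ in $\cS$.
\end{definition}

By semicontinuity the generic points form an open dense subset of $\cS$. A
change of the coordinates $(x,\varphi)$ induces a change of $(x,u)$ that is
smooth up to $t=0$, so genericity and the constant values of $w_r,w_{r+1}$ are
independent of the coordinates. If these values are finite, then by Taylor's
formula
\begin{equation}
\tpi^{[r]}=t^{w_r}\left(\Omega(x,u)+O(t)\right),\qquad
\tpi^{[r+1]}=t^{w_{r+1}}\left(\Omega'(x,u)+O(t)\right), \label{lead}
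\end{equation}
where $\Omega$ and $\Omega'$ are nonzero polynomials in $u$ for each $x$. Here
and below $O(t)$ stands for $t$ times a smooth function.

We shall assume that $w_r<\infty$. For real-analytic data this only says that
the rank of $\pi$ reaches $k$ near $o$, without which there are no second-class
points at all.

\begin{lemma}
\label{poles}Let $s$ and $d$ be constant near $o$.

(a) In a suitable coframe that depends smoothly on $(x,u,t)$ we have
$\tpi=t^{-2}J\oplus t^{-1}R$. Here $J$ and $R$ are smooth, $J$ is invertible of
size $2s$, and
\begin{equation}
\rank R|_{t=0}=2\gamma+\rank B_u. \label{rankR}
\end{equation}

(b) For fixed $(x,u)$ the formal expansion of $\tpi$ can be written as
$\sum_i t^{e_i}a_i\wedge b_i$, where $e_1\leq e_2\leq\ldots$ and the vectors
$a_i,b_i$ are power series in $t$ that are linearly independent at $t=0$.
Exactly $s+\gamma+\frac12\rank B_u$ of the exponents are negative.
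\end{lemma}

\begin{proof}
Choose a basis of $\cN_x$, smooth in $x$, made of three groups $\chi$, $\alpha$,
$\beta$ with $2s$, $\gamma$ and $d$ elements. We require that $\beta$ span
$\g_x$ and that $\alpha,\beta$ span the null space of $\pi$ on $\cN_x$. These
covectors are combinations of the $d\varphi_i$ with coefficients depending on
$x$. We denote the same combinations of the $du_i$ by the same letters.

In the coframe $(\chi,dx,\alpha,\beta)$ the block $(\chi,\chi)$ of $\tpi$ is
$t^{-2}J$ with $J$ invertible, and all other entries have at most simple poles.
The blocks $(dx,dx)$ and $(dx,\beta)$ have no poles. The residue of the block
$(dx,\alpha)$ is the matrix $E$ of the vectors $\pi\alpha$. They form a basis of
$\Gamma_x$, so $E$ has rank $\gamma$. The residue of the block $(\beta,\beta)$
is the derivative of the corresponding brackets in the direction $u$, which is
$B_u$.

Now add multiples of $\chi$ to $dx$, $\alpha$ and $\beta$ so as to make them
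orthogonal to $\chi$. The coefficients are $O(t)$ and the entries of the
remaining block change by smooth terms. This gives the decomposition, with
\begin{equation}
R|_{t=0}=\left[
\begin{array}{ccc}
0&E&0\\
-E^{T}&\ast&\ast\\
0&\ast&B_u
\end{array}\right]. \label{residue}
\end{equation}
Since $E$ has full column rank, it can be used to clear the starred blocks, and
(\ref{rankR}) follows.

For (b), take an entry of least order, use it to clear the rest of its two rows
and columns, and repeat. Applied to the block $t^{-2}J$, this produces $s$
exponents equal to $-2$. Applied to $t^{-1}R$, it produces
$\frac12\rank R|_{t=0}$ exponents equal to $-1$, and the others are nonnegative.
\end{proof}

We put $e_i=\infty$ beyond the last term of the sum. Then the order of
$\tpi^{[j]}$ at $(x,u)$ is $e_1+\ldots+e_j$.

Let $\ell=(\ell_1,\ldots,\ell_k)$ be linear forms in $x$, which we identify with
their differentials. We write $\theta_i=du_i-\ell_i$ and
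$\theta=(\theta_1,\ldots,\theta_k)$.

\begin{lemma}
\label{slopes}If $\Omega$ is a nonzero $k$-vector, then $\Omega(\theta)$ is a
nonzero polynomial in $\ell$. If $\Omega'$ is a nonzero $(k+2)$-vector, then at
least one of the polynomials $\Omega'(\theta,dx^a,dx^b)$ is nonzero.
\end{lemma}

\begin{proof}
A nonzero $j$-vector is nonzero on an open dense set of $j$-dimensional spaces
of covectors. For $j\geq k$, the spaces that project onto the span of the $du_i$
also form an open dense set. For $j=k$ such a space has a basis $\theta$. For
$j=k+2$ it has a basis made of $\theta$ and two combinations of the $dx^a$.
\end{proof}

\section{Existence of the reduced operator}

We can now state the main result.

\begin{theorem}
\label{exist}Let $o$ be generic, with $w_r<\infty$. Then $\pi$ has a Dirac
reduction along a ray at $o$, for some system of constraints, if and only if
$\gamma\leq\ind\g_o$. More precisely:

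(a) Let $\gamma>\ind\g_o$. For every system of constraints and every regular $u$
there is $\delta>0$ such that
\[
\|\pi_D(x,tv)\|\geq\delta/|t|
\]
at all second-class points with $(x,v,t)$ close to $(0,u,0)$ and $t\neq0$. In
particular, the singularity is never removable.

(b) Let $\gamma\leq\ind\g_o$, and let $\varphi$ be any system of constraints.
For all $(\ell,u)$ outside a proper algebraic subset, the constraints
\begin{equation}
\widetilde{\varphi}_i=\varphi_i-\varphi_1\,\ell_i(x),\qquad i=1,\ldots,k,
\label{new}
\end{equation}
give a Dirac reduction along the ray $u$.
\end{theorem}

On a symplectic manifold $d=0$, and (\ref{main}) becomes Dirac's second-class
condition. We prove the two parts separately.

\subsection{The case when $\gamma>\ind\g$}

Here we only use that $s$ and $d$ are constant. The operator $\pi_D$ annihilates
the $du_i$. In the coframe of Lemma \ref{poles} it therefore has only one
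nonzero block, namely the matrix $\{x^a,x^b\}_D$ in the upper left corner of
(\ref{residue}). Since $\pi-\pi_D$ has rank $k$, we get
\[
\rank(R-t\pi_D)=k-2s=\gamma+d
\]
at every second-class point with $t\neq0$. On the other hand, (\ref{rankR})
gives
\[
\rank R(0,u,0)=2\gamma+d-\ind\g_o>\gamma+d.
\]
Hence there is $\delta>0$ such that all matrices within the distance $2\delta$
from $R(0,u,0)$ have rank greater than $\gamma+d$. Near $(0,u,0)$ the matrix $R$
stays within $\delta$ from $R(0,u,0)$, which forces $\|t\pi_D\|\geq\delta$. This
proves (a).

\subsection{The case when $\gamma\leq\ind\g$}

By Lemma \ref{poles}(b) and (\ref{count}), for every $x$ near $0$ and every $u$
the number of negative exponents is at most
\[
s+\gamma+\tfrac12(d-\ind\g_o)=r+\tfrac12(\gamma-\ind\g_o)\leq r.
\]
Thus $e_{r+1}\geq0$, and so $w_{r+1}\geq w_r$. It follows that both
$t^{-w_r}\tpi^{[r]}$ and $t^{-w_r}\tpi^{[r+1]}$ are smooth up to $t=0$.

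The functions $h_i=\widetilde{\varphi}_i/t=u_i-u_1\ell_i(x)$ do not depend on
$t$, and at $x=0$ we have $dh_i=du_i-u_1\ell_i$. By Lemma \ref{slopes},
\[
\Omega(0,u)(du_1-u_1\ell_1,\ldots,du_k-u_1\ell_k)
\]
is a nonzero polynomial in $(\ell,u)$. Choose $(\ell,u)$ at which it does not
vanish, with $u\neq0$ regular. By (\ref{pf}) the Dirac bracket of the
constraints (\ref{new}) is
\[
\{x^a,x^b\}_D=\frac{t^{-w_r}\tpi^{[r+1]}(dh_1,\ldots,dh_k,dx^a,dx^b)}
{t^{-w_r}\tpi^{[r]}(dh_1,\ldots,dh_k)}.
\]
The numerator and the denominator are smooth near $(0,u,0)$, and the denominator
does not vanish there. The level set $\widetilde{\varphi}=tu$ is the level set
of $h$ through $(0,u)$, which is a graph over $x$ independent of $t$.
Restricting the quotient to this graph proves (b).

The criterion cannot be read off from the values of $\pi$ on $\cS$. Consider
$\cM=T^{\ast}\mathbb{R}^4\times\mathbb{R}^3$ with canonical coordinates $(q,p)$
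on the first factor and the bracket
$\{y_a,y_b\}=\lambda\sum_c\varepsilon_{abc}y_c$ on the second. Let $\cS$ be
given by the six first-class constraints $p_a=y_a=0$, $a=1,2,3$. Along $\cS$ the
operator $\pi$ does not depend on $\lambda$, and $\gamma=d=3$. For $\lambda=0$
the index is $3$, and the constraints $p_a$, $e^{q_a}y_a$ give
$\pi_D=\partial_{q_4}\wedge\partial_{p_4}$, although there are three gauge
directions. For $\lambda\neq0$ we have $\g=\mathfrak{so}(3)$, whose index is
$1$, and no choice of constraints gives a reduction.

\section{Uniqueness of the reduced operator}

We recall that for $\gamma=0$ and constant $s$ the submanifold $\cS$ carries the
\emph{Poisson-Dirac bracket} \cite{Courant,CF}. Its value on $dx^a,dx^b$ is
$\pi(\xi^a,\xi^b)$, where $\xi^a\in dx^a+\cN_x$ is such that $\pi\xi^a$ is
tangent to $\cS$.

\begin{theorem}
\label{unique}Let $o$ be generic, with $w_r<\infty$ and $\gamma\leq\ind\g_o$.

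(a) If $\ind\g_o=0$, then every system of constraints gives a reduction along
every regular ray, and $\pi_R$ is always the Poisson-Dirac bracket.

(b) If $\rank\pi\leq k$ near $o$, then every reduction is zero.

(c) If $\ind\g_o>0$ and $w_{r+1}<\infty$, then there are infinitely many
reductions at each point $x$ of an open dense subset of a neighbourhood of $o$
in $\cS$. Their values $\pi_R(x)$ form an unbounded set.
\end{theorem}

For real-analytic data these cases exhaust all possibilities. The proof needs
two lemmas. We call a $k$-vector \emph{vertical} if it is a multiple of
$\partial_{u_1}\wedge\ldots\wedge\partial_{u_k}$.

\begin{lemma}
\label{vertical}Under the assumptions of (c), $\Omega$ is not vertical on any
open set of points $(x,u)$ with $x$ near $0$.
\end{lemma}

\begin{proof}
Suppose that it is. In this set choose $(x_0,u)$ with $u\neq0$ regular and
$\Omega,\Omega'$ nonzero. Near $(x_0,u,0)$ all points with $t\neq0$ are of
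second class. By (\ref{split}),
\[
\tpi^{[r]}(du_1,\ldots,dx^a,\ldots,du_k)
=t\,Z_i(x^a)\;\tpi^{[r]}(du_1,\ldots,du_k),
\]
with $dx^a$ in the $i$-th place. The left side is $t^{w_r}O(t)$, because
$\Omega$ is vertical. Hence the components $Z_i(x^a)$ are smooth functions of
$(x,u,t)$ up to $t=0$. For $t\neq0$ we have
$\pi\,d\varphi_j=\sum_iC_{ij}Z_i$. Letting $t\to0$, we see that every constant
combination of the $d\varphi_j$ that lies in the kernel of $C(x_0,0)$ lies in
the kernel of $\pi$. Thus $\gamma=0$.

At $(x_0,u)$ we have $e_{r+1}=w_{r+1}-w_r\geq0$. Assume first that $e_{r+1}=0$.
The number of negative exponents is $r-\frac12\ind\g_o<r$, so $e_r=0$ as well.
Then $\Omega$ is a nonzero multiple of $U\wedge\eta^{\wedge j}$ with $j\geq1$.
Here $U$ is the product of the $a_i\wedge b_i$ with $e_i<0$, and $\eta$ is the
sum of those with $e_i=0$, all taken at $t=0$. The sum $\eta$ has more than $j$
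terms. Expanding in a basis that contains the $a_i,b_i$, we find that
$v\wedge\Omega=0$ only for $v$ in the span of the factors of $U$, which has
dimension $k-2j$. For a vertical $\Omega$ such vectors form a $k$-dimensional
space, and we have a contradiction.

Assume now that $e_{r+1}>0$. We use the known identity $L_{Z_i}\pi_D=0$ (cf.
\cite{Vorobjev}), which can be seen as follows. Since $Z_i$ is a combination of
the Hamiltonian fields $\pi\,d\varphi_j$, the bivector $L_{Z_i}\pi$ has the form
$\sum_jW_j\wedge Z_j$. The same holds for the Lie derivative of the second term
in (\ref{split}), and so for $L_{Z_i}\pi_D$. But $Z_i$ preserves the foliation
by level sets of $\varphi$, so $L_{Z_i}\pi_D$ is tangent to these level sets. A
tangent bivector of the form $\sum_jW_j\wedge Z_j$ is zero.

Consider the union of the level sets $\varphi=tu$, with coordinates $(x,t)$. By
(\ref{pf}) and (\ref{lead}), $\pi_D$ extends smoothly to this union and vanishes
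for $t=0$. The field $\sum u_iZ_i$ is tangent to it and extends smoothly to
$t=0$, with $\partial_t$-component equal to $1$. Its flow preserves $\pi_D$, so
$\pi_D=0$ for all small $t$. Then $\rank\pi=k$ along the ray, which contradicts
$\Omega'(x_0,u)\neq0$.
\end{proof}

Fix $(x,u)$ and write $P(\ell)=\Omega(\theta)$. Let $\Lambda(\ell)$ be the
bivector on $T_x\cS$ with the components $\Omega'(\theta,dx^a,dx^b)$.

\begin{lemma}
\label{zero}If $\Omega$ is not vertical and $\Omega'\neq0$, then there is
$\ell^{\ast}$ with $P(\ell^{\ast})=0$, $dP(\ell^{\ast})\neq0$ and
$\Lambda(\ell^{\ast})\neq0$.
\end{lemma}

\begin{proof}
If $P$ were constant, then by Lemma \ref{slopes} $\Omega$ would equal the
vertical $k$-vector with the same constant value. So $P$ is not constant, and we
can choose $\ell$ at which $P$, $dP$ and $\Lambda$ are all nonzero.

For small $t\neq0$ apply the decomposition (\ref{split}) to $\tpi$ and the
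covectors $\theta_i$. Let $z_i$ be the $x$-component of the vector dual to
$\theta_i$, and let $P_t$, $\Lambda_t$ be defined like $P$, $\Lambda$, with
$\tpi^{[r]}$, $\tpi^{[r+1]}$ in place of $\Omega$, $\Omega'$. If one form
$\ell_i$ is replaced by $\ell_i+\xi$, then (\ref{split}) shows that these
quantities become
\begin{equation}
(1-\xi(z_i))P_t,\qquad
(1-\xi(z_i))\Lambda_t+z_i\wedge\Lambda_t(\xi,\cdot). \label{shift}
\end{equation}
As $P(\ell)\neq0$, the first formula shows that $z_i$ has a limit when $t\to0$.
Therefore (\ref{shift}) also holds for $P$ and $\Lambda$, with $z_i$ replaced by
this limit.

Since $dP(\ell)\neq0$, we have $z_i\neq0$ for some $i$. The rank of
$\Lambda(\ell)$ is at least $2$, so the forms $\xi$ with
$z_i\wedge\Lambda(\xi,\cdot)=0$ make up a proper linear subspace. Choose $\xi$
outside it with $\xi(z_i)=1$, and let $\ell^{\ast}$ be $\ell$ with $\ell_i$
replaced by $\ell_i+\xi$. By (\ref{shift}) it has all three properties.
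\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
In (a) we have $\gamma=0$, and $B_u$ is invertible for regular $u$. The Dirac
bracket is the Schur complement in $\tpi$ of the block spanned by the $du_i$. In
the proof of Lemma \ref{poles} the covectors $\chi$ have already been
eliminated. In what remains, the block $(\beta,\beta)$ is $t^{-1}(B_u+O(t))$ and
the other blocks are smooth. So the points with small $t\neq0$ are of second
class, and eliminating $\beta$ changes the block $(dx,dx)$ only by $O(t)$. At
$t=0$ this block is $\pi(\xi^a,\xi^b)$, where $\xi^a\in dx^a+\cN_x$ is
orthogonal to $\chi$. Since $\pi\beta=0$, the vector $\pi\xi^a$ is tangent to
$\cS$. This proves (a). Part (b) follows from $\rank\pi_D=\rank\pi-k$.

We turn to (c). By Lemma \ref{vertical}, the points $x$ at which
$\Omega(x,\cdot)$ is not identically vertical form an open dense set. Move the
origin to one of them. Choose a regular $u$ with $u_1\neq0$ such that
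$\Omega(0,u)$ is not vertical and $\Omega'(0,u)\neq0$, and take $\ell^{\ast}$
from Lemma \ref{zero}. By Remark \ref{graphs} we may use any family of level
sets $\varphi=t\psi(x,t)$ with $\psi(0,0)=u$. Its Dirac bracket is the quotient
in (\ref{pf}), computed for $\tpi$ and the covectors $du_i-d_x\psi_i$. Put
$e=w_{r+1}-w_r\geq0$.

If $e=0$, take $\psi=u+\ell(x)$ with $P(\ell)\neq0$. This gives a reduction with
$\pi_R(0)=\Lambda(\ell)/P(\ell)$, which is unbounded as $\ell\to\ell^{\ast}$.

If $e>0$, consider the smooth function
$F(x,u,\ell,t)=t^{-w_r}\tpi^{[r]}(\theta)$ and the equation
\begin{equation}
F(x,\psi,d_x\psi,t)=c\,t^{e}, \label{pde}
\end{equation}
where $c\neq0$ is a constant. At $(0,u,\ell^{\ast},0)$ the function $F$
vanishes, while its derivative with respect to some coefficient $\ell_{ia}$ does
not. Put $\psi_j=u_j+\ell_j^{\ast}(x)$ for $j\neq i$. Since $F$ is affine in
$\ell_i$, (\ref{pde}) becomes a single quasilinear equation of first order for
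$\psi_i$, with $t$ as a parameter. The data $\psi_i=u_i+\ell_i^{\ast}(x)$ on the
hyperplane $x^a=0$ are noncharacteristic. The method of characteristics gives a
solution that is smooth in $(x,t)$, and (\ref{pde}) forces
$d_x\psi(0,0)=\ell^{\ast}$. For this family the denominator in (\ref{pf}) equals
$c\,t^{w_{r+1}}$. By (\ref{lead}) the reduction exists and
$\pi_R(0)=\Lambda(\ell^{\ast})/c$, with $c\neq0$ arbitrary.
\end{proof}

\begin{remark}
These results explain the examples in Section 3 of \cite{MB}, all of which have
$\gamma=0$ and $d=2$. In the first two the constraints satisfy
$\{\varphi_1,\varphi_2\}=\varphi_1$ and $\{\varphi_1,\varphi_2\}=2\varphi_1$.
The algebra $\g$ is nonabelian and has index $0$, so the reduced bracket does not
depend on the constraints. In the third example $\g$ is abelian and $\pi$ has
generic rank $6$, so there are infinitely many reductions. The operator found
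there to be irreducible has singular entries such as $q_1q_3/(q_3-p_3)$ on
$\cS=\{q_3=p_3=0\}$, and these do have limits along generic rays.
\end{remark}

\section{Removable singularities}

By Theorem \ref{exist}(a), the inequality (\ref{main}) is necessary for
removability whenever $s$ and $d$ are constant. We now ask when it is
sufficient. An object is called \emph{flat} at $o$ if its Taylor series at $o$
vanishes.

\begin{lemma}
\label{dense}If $\pi^{[r]}$ is not flat at $o$, then for some system of
constraints the second-class points are dense near $o$.
\end{lemma}

\begin{proof}
Choose $(x_0,u)$ with $u_1\neq0$ such that $\pi^{[r]}$ has finite order along
the line $(tx_0,tu)$. Then $\tpi^{[r]}(tx_0,u,t)=t^w(\Omega_0+O(t))$ for some
$w$ and some $\Omega_0\neq0$. For the constraints
$\varphi_i-\varphi_1\ell_i(x)/u_1$, formula (\ref{pf}) gives
$\Pf C=t^{k+w}(\Omega_0(\theta)+O(t))$ on this line. By Lemma \ref{slopes} we
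can choose $\ell$ so that $\Pf C$ is not flat at $o$. Then one of its
derivatives has no zeros near $o$, so $\Pf C$ cannot vanish on an open set
there.
\end{proof}

\subsection{The case when the rank of $\pi$ has a small jump}

\begin{theorem}
\label{remove}Let $s$ and $d$ be constant near $o$. Let $\rho\geq k$ be the
maximal rank of $\pi$ near $o$, and suppose that $\pi^{[\rho/2]}$ is not flat at
$o$. If
\begin{equation}
\gamma+\rho-\rank\pi_o\leq d, \label{jump}
\end{equation}
then the singularity is removable at $o$ for some system of constraints. In
particular, if $\rho-\rank\pi_o=d-\ind\g_o$, then such a system exists if and
only if $\gamma\leq\ind\g_o$.
\end{theorem}

\begin{proof}
We use induction on $\rho-k$. If $\rho=k$, then $\pi_D=0$ at all second-class
points and Lemma \ref{dense} applies. Let $\rho>k$.

Let $W$ be the annihilator of $\pi\cN_o$. In the symplectic space
$\operatorname{im}\pi_o$ the subspace $\pi W$ is the orthogonal complement of
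$\pi\cN_o$. So it has codimension $2s+\gamma$, and its null space is $\Gamma_o$.
By (\ref{count}) and (\ref{jump}), the rank of $\pi$ on $W$ is
\[
\rank\pi_o-2s-2\gamma\geq\rho-k>0.
\]

We claim that every $\alpha\in W$ is the differential at $o$ of a function whose
Hamiltonian field is tangent to $\cS$. The distribution $\Gamma$ has constant
rank. It is spanned by the fields $\pi\,df$ that are tangent to $\cS$ and have
$f|_{\cS}=0$. Such functions $f$ are closed under the bracket, so $\Gamma$ is
involutive. Choose a first integral $f_0$ of $\Gamma$ on $\cS$ with
$df_0(o)=\alpha|_{T_o\cS}$. The bundles $T\cS$ and $\pi\cN$ intersect in
$\Gamma$, and all three have constant rank. Hence $f_0$ has an extension whose
differential equals $\alpha$ at $o$ and annihilates $\pi\cN$ along $\cS$. This
proves the claim.

We thus obtain functions $q,p'$, vanishing at $o$, with Hamiltonian fields
tangent to $\cS$ and with $\{q,p'\}(o)\neq0$. Define $p$ by the equation
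$\{q,p\}=1$ and the condition $p=0$ on the hypersurface $p'=0$. On this
hypersurface $dp$ is proportional to $dp'$, so $\pi\,dp$ is tangent to $\cS$ at
the points of $\cS$ with $p'=0$. It commutes with $\pi\,dq$, whose flow preserves
$\cS$, and therefore it is tangent to $\cS$ everywhere near $o$. As in the proof
of the splitting theorem \cite{Weinstein}, the two flows give local
identifications
\[
\cM=\mathbb{R}^2\times\cM',\qquad\pi=\partial_q\wedge\partial_p+\pi',\qquad
\cS=\mathbb{R}^2\times\cS'.
\]
For $\cS'\subset\cM'$ the numbers $k,s,\gamma,d$ are unchanged, while $\rho$ and
$\rank\pi_o$ both drop by $2$. The top power of $\pi'$ is not flat, since
$\pi^{[\rho/2]}=\partial_q\wedge\partial_p\wedge(\pi')^{[\rho/2-1]}$. By
induction $\cS'$ has constraints with a removable singularity. Regarded as
functions on $\cM$, they give $\pi_D=\partial_q\wedge\partial_p+\pi_D'$.

The last statement follows from the first one and Theorem \ref{exist}(a).
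\end{proof}

\subsection{The case when $\pi$ has constant rank}

If $\pi$ has constant rank $\rho\geq k$, its isotropy algebras are abelian and
$\ind\g=d$. By Theorem \ref{remove}, wherever $s$ and $d$ are constant, the
singularity can be removed if and only if $\gamma\leq d$. When all constraints
are of first class, this says that there are at most $k/2$ gauge directions. We
can also describe all the resulting brackets, with no assumption on $s$ or $d$.

\begin{theorem}
Let $\pi$ have constant rank $\rho\geq k$ near $o$, and let $\sigma$ be a
Poisson operator on $\cS$ near $o$. The following conditions are equivalent.

(i) For some system of constraints the singularity is removable at $o$ and
$\pi_D|_{\cS}=\sigma$.

(ii) The operator $\sigma$ has constant rank $\rho-k$ near $o$, and its leaves
are symplectic submanifolds of the leaves of $\pi$, with the induced forms.
\end{theorem}

\begin{proof}
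Assume (i). Composing $\pi_D$ with the symplectic form of the leaves of $\pi$
gives a smooth endomorphism of the bundle $\operatorname{im}\pi$. At
second-class points it is the symplectically orthogonal projector onto
$\operatorname{im}\pi_D$, and its trace is $\rho-k$. By continuity it is an
orthogonal projector of rank $\rho-k$ everywhere near $o$. This gives (ii).

Assume (ii). Choose coordinates $(z,y,c)$ centred at $o$ such that $c$ is a full
set of Casimir functions of $\pi$ and $z$ restricts to coordinates on the leaf of
$\sigma$ through $o$. Then $y\in\mathbb{R}^k$. Let $\cM_0=\{z=0\}$, with the
coordinates $v=(y,c)$. The intersection $\cS_0=\cS\cap\cM_0$ has codimension $k$
in $\cM_0$. The leaf of $\sigma$ through $v\in\cS_0$ is a graph
\[
z\mapsto(z,h(z,v),c(v)),\qquad h(0,v)=y(v).
\]
Extend $h$ to all $v\in\cM_0$, keeping the condition $h(0,v)=y(v)$. The extended
graphs foliate a neighbourhood of $o$, and we take $(z,v)$ as new coordinates.
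The graphs lie in the leaves of $\pi$ and are symplectic near $o$. With the
induced forms they define a Poisson operator $\sigma'$ on $\cM$ that restricts
to $\sigma$ on $\cS$.

Apply Lemma \ref{dense} to $\cS_0\subset\cM_0$ and the constant operator
$\sum_{i\leq r}\partial_{y_{2i-1}}\wedge\partial_{y_{2i}}$. It gives constraints
$\varphi(v)$ for $\cS_0$ with $\det(\partial\varphi/\partial y)\neq0$ on a dense
set. As functions of $(z,v)$ they are constraints for $\cS$. Wherever the
determinant is nonzero, their level sets meet the leaves of $\pi$ transversally
in the leaves of $\sigma'$. Such points are of second class, and
$\pi_D=\sigma'$ there.
\end{proof}

\subsection{A singularity that cannot be removed}

For a general $\pi$, condition (\ref{main}) does not imply removability, even at
generic points. Let $A_1,A_2,A_3$ be real skew matrices that generate the
seven-dimensional irreducible representation of $\mathfrak{so}(3)$. On
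$\cM=\mathbb{R}^7\times\mathbb{R}^4$, with coordinates $(x,y)$, put
\begin{equation}
\pi=\sum_{a<b}A_{ab}(y)\,\partial_{x^a}\wedge\partial_{x^b},\qquad
A(y)=y_1A_1+y_2A_2+y_3A_3, \label{nil}
\end{equation}
and let $\cS=\{y=0\}$. The operator $\pi$ is Poisson, since its coefficients
depend only on the Casimir functions $y_i$. We have $k=4$, $\gamma=0$,
$\ind\g=4$, $w_2=2$ and $w_3=3$. All points of $\cS$ are generic, and they are
all equivalent under translations. By Theorems \ref{exist} and \ref{unique}
there are infinitely many reductions along rays at each of them.

\begin{theorem}
\label{counter}For the operator (\ref{nil}) there is no system of constraints
for $\cS$ whose singularity is removable, at any point of $\cS$.
\end{theorem}

\begin{proof}
Let $\mathcal{O}$ be the ring of formal power series at a point of $\cS$. Let
$K$ be the column of signed $6\times6$ principal Pfaffians of $A$. Its entries
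are cubic forms in $y_1,y_2,y_3$, and $AK=0$. A nonzero element of
$\mathfrak{sl}(2,\mathbb{C})$, whether semisimple or nilpotent, has a
one-dimensional kernel in the seven-dimensional irreducible representation. So
the entries of $K$ have no common complex zero other than $y_1=y_2=y_3=0$, and
they generate an ideal of grade $3$ in $\mathcal{O}$.

We use a theorem of Buchsbaum and Eisenbud \cite[Theorem 2.1]{BE}. It states
that if a skew matrix $A$ of odd size $n$ has its entries in the maximal ideal
of a Noetherian local ring $\mathcal{O}$, and its submaximal Pfaffians generate
an ideal of grade $3$, then the sequence
\begin{equation}
0\longrightarrow\mathcal{O}\overset{K}{\longrightarrow}\mathcal{O}^{n}
\overset{A}{\longrightarrow}\mathcal{O}^{n}
\overset{K^{T}}{\longrightarrow}\mathcal{O} \label{exact}
\end{equation}
is exact. In particular the entries of $K$ are linearly independent over
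$\mathbb{R}$, because the image of $A$ contains no nonzero constant vector.

Suppose that $\pi_D$ extends smoothly, and put $H=\pi-\pi_D$. At second-class
points the image of $H$ lies in that of $\pi$, and $H$ and $\pi_D$ have ranks
$4$ and at most $2$. By continuity $H$ is everywhere a skew $7\times7$ matrix in
the $x$-directions, and
\[
K^{T}H=0,\qquad\rank H\leq4,\qquad\rank(A-H)\leq2.
\]
The same holds for the Taylor series of $H$. By (\ref{exact}) we can write
$H=AT$ with a matrix $T$ over $\mathcal{O}$. Skew symmetry gives $ATK=HK=0$, so
by (\ref{exact}) again $TK=\mu K$ for some $\mu\in\mathcal{O}$. The cubic terms
of this identity are $T(0)K=\mu(0)K$, and linear independence yields
$T(0)=\mu(0)I$. Hence at least one of $T$ and $I-T$ is invertible over
$\mathcal{O}$. Then one of $H=AT$ and $A-H=A(I-T)$ has the same rank as $A$,
namely $6$. This is a contradiction.
\end{proof}

\section{Conclusions}

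We have determined when the Dirac brackets of neighbouring level sets can be
made to converge along a regular ray. Near a generic point, and provided
$w_r<\infty$, this happens exactly when $\gamma\leq\ind\g$, and then the simple
change of constraints (\ref{new}) suffices. For real-analytic data the limit is
unique when the index is zero or when the generic rank of $\pi$ equals the number
of constraints. Otherwise there are infinitely many limits.

For complete removal of the singularity, as in \cite{MB}, the same inequality is
necessary. It is sufficient for operators of constant rank, and more generally
when the rank jumps by $d-\ind\g$. Theorem \ref{counter} shows that larger jumps
bring further obstructions, and we do not have a complete criterion for
removability in that case.

\end{document}
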